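\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exem}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hth}{\widehat{\theta}_1}

\begin{document}
\title[Hazard estimation with a noisy covariate: a short proof]
{A short proof of the risk bound for hazard estimation with a mismeasured
covariate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A failure time has hazard $\eta_{\gamma^0}(t)f_{\beta^0}(Z)$, and the covariate
$Z$ is observed with an additive error of known density. Martin-Magniette and
Taupin estimate $(\beta^0,\gamma^0)$ by minimizing a deconvolved least squares
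criterion. Their main theorem gives consistency, a bound on the quadratic risk
and a table of rates. We give a short proof of it. One moment inequality yields
a risk bound for every sample size and every cut-off, with no preliminary proof
of consistency and no expansion of the empirical criterion. As printed, the
theorem fails for some kernels, some cut-offs and one borderline smoothness. We
correct it there and show by examples that the corrections are needed.

\medskip\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte du th\'eor\`eme de Martin-Magniette et Taupin sur
les moindres carr\'es d\'econvolu\'es pour une fonction de risque \`a covariable
bruit\'ee. Elle repose sur une seule in\'egalit\'e de moments. L'\'enonc\'e est
corrig\'e dans quelques cas, contre-exemples \`a l'appui.
\end{abstract}
\keywords{Survival analysis, measurement error, deconvolution, $M$-estimation}
\subjclass[2020]{Primary 62N02, 62F12; Secondary 62G05}
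\maketitle

\section{Introduction}

Given a real covariate $Z$, let the failure time $T$ have hazard function
\[
\eta_{\gamma^0}(t)f_{\beta^0}(Z).
\]
The baseline hazards $\eta_\gamma$ and the relative risks $f_\beta$ are
nonnegative, and $\theta^0=(\beta^0,\gamma^0)$ is an interior point of a compact
set $\Theta=\mathbb{B}\times\Gamma\subset\R^m\times\R^p$. The failure time is
censored by a time $C$, follow-up ends at time $\tau$, and the covariate is
contaminated by a noise $\varepsilon$ of known density $f_\varepsilon$. The data
are $n$ independent copies $(X_i,D_i,U_i)$ of
\[
X=\min(T,C),\qquad D=\ind_{T\le C},\qquad U=Z+\varepsilon .
\]
The problem is to estimate $\theta^0$ without knowing the density $g$ of $Z$.

\subsection{Earlier results and ideas}

Using $U$ in place of $Z$ in the partial likelihood produces a bias. In the Cox
model, Prentice \cite{P} studied the hazard induced by $U$, and Nakamura
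\cite{Na} corrected the score, using the exponential form of $f_\beta$.
Martin-Magniette and Taupin \cite{MT} handle a general relative risk by
deconvolving a weighted least squares criterion, as Butucea and Taupin \cite{BT}
had done for regression. We are concerned with their main result, Theorem~3.1.
All references to \cite{MT} are to the 2006 preprint, which we have not compared
with the journal version.

The proof in \cite{MT} is the only one we know. It first establishes
consistency and then expands the gradient of the empirical criterion. The bias
and variance of each block of the gradient are bounded in two norms. The
empirical Hessian and the Taylor remainder are controlled with derivatives up to
order three, and an exceptional event is removed with a fourth moment bound.

We take the other classical route to rates for $M$-estimators: quadratic growth
of the limit criterion, Kolmogorov's chaining, and a decomposition into dyadic
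shells. See van der Vaart and Wellner \cite[Sections 2.2 and 3.2]{VW}, Nishiyama
\cite{Ni} for moments, and Zekhnini, Escande and Iutzeler \cite{ZEI} for a
recent version with subgaussian increments. Loustau and Marteau \cite{LM} and
Loustau \cite{L} applied localization of this kind to deconvolved criteria in
classification. The idea of taking the better of an $\LL_1$ and an $\LL_2$ bound
on the Fourier side comes from \cite{BT,MT}. None of these tools is new.

\subsection{Our results}

The error in the criterion is a sum of two values of one bilinear form, whose
arguments depend on $\beta$ and on $\gamma$ separately. Both arguments are
Lipschitz in the parameter, with fixed envelopes. A single moment bound for this
form therefore controls all increments of the error, bias included. This gives a
nonasymptotic risk bound (Proposition~\ref{prop}), from which consistency and
the rates both follow. The empirical criterion is never differentiated, and only
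first derivatives of $f_\beta$ and $\eta_\gamma$ are bounded. The only
probabilistic result we quote is Rosenthal's inequality.

The theorem of \cite{MT} cannot be proved word for word, because it has
counterexamples. We state three regularity conditions that \cite{MT} leaves
implicit, and we make three corrections, listed after Theorem~\ref{main}.

Section~2 contains the assumptions and Section~3 the estimator and the theorem.
The examples of Section~4 justify the corrections and play no part in the proof,
which is given in Section~5. Two standard facts are recalled in the Appendix.

\section{Model, assumptions and notation}

\noindent\textbf{Notation.}
We write $F^*(u)=\int e^{iuz}F(z)dz$, $\|\cdot\|_s$ for the norm of
$\LL_s(\R)$, $\|\zeta\|_{(q)}=(\E|\zeta|^q)^{1/q}$, and $|\cdot|$ for the
Euclidean norm. The constants in $\lesssim$ and $\asymp$ depend on the model and
the kernel, but not on $n$, $\theta$ or the cut-off $C_n$. Pairs of real numbers
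are ordered lexicographically, and $\mu(x)=\min(1-x,2-2x)$.

Let $N(t)=\ind_{X\le t,\,D=1}$ and $Y(t)=\ind_{X\ge t}$. Given a weight function
$W\ge0$, put
\[
F_{l,\beta}=f_\beta^{\,l}W\quad(l=1,2),\qquad
\xi_{1,\gamma}=-2\int_0^\tau\eta_\gamma\,dN,\qquad
\xi_{2,\gamma}=\int_0^\tau\eta_\gamma^2\,Y\,dt .
\]
The least squares criterion of \cite{MT} is
\[
S(\theta)=\sum_{l=1}^2\E\big[\xi_{l,\gamma}F_{l,\beta}(Z)\big].
\]

\noindent\textbf{Model and identifiability assumptions.}
\begin{itemize}
\item[(H1)] The noise is independent of $(Z,T,C)$. Given $Z$, the process $N$
has intensity $\eta_{\gamma^0}(t)f_{\beta^0}(Z)Y(t)$.
\item[(H2)] The maps $\beta\mapsto f_\beta(z)$ and $\gamma\mapsto\eta_\gamma(t)$
are continuously differentiable.
\item[(H3)] On $\Theta$, the gradient of $S$ vanishes only at $\theta^0$. The
Hessian of $S$ at $\theta^0$ exists and is positive definite.
\item[(H4)] $f_{\beta^0}g\in\LL_2$, and
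$\sup_\beta(|F_{l,\beta}|+|\nabla_\beta F_{l,\beta}|)\in\LL_1$ for $l=1,2$.
\end{itemize}

\noindent\textbf{Smoothness assumptions.}
Let $\alpha,\delta,\rho,a,d,r\ge0$ and $u_0\ge1$, where $\delta=0$ if and only
if $\rho=0$, and $d=0$ if and only if $r=0$. Put
\[
w(u)=(1+|u|)^{-a}\exp(-d|u|^r).
\]
\begin{itemize}
\item[(H5)] The density $f_\varepsilon$ is bounded, $f_\varepsilon^*$ has no
zero, and $|f_\varepsilon^*(u)|\asymp|u|^{-\alpha}\exp(-\delta|u|^\rho)$ for
$|u|\ge u_0$.
\item[(H6)] $w\in\LL_2$, and for $|u|\ge u_0$, $l=1,2$ and all $\beta$,
\[
|F_{l,\beta}^*(u)|+|(\nabla_\beta F_{l,\beta})^*(u)|\lesssim w(u)\lesssim
|F_{1,\beta^0}^*(u)|.
\]
\end{itemize}
In particular $\alpha>1/2$ if $\rho=0$, and $a>1/2$ if $r=0$. Conditions
(H1)--(H6) follow from assumptions $\mathbf{A_1}$--$\mathbf{A_{15}}$ of
\cite{MT} and the requirement $f_\beta W\in\LL_2$ of its Section~1.2.

\medskip
\noindent\textbf{Conditions left implicit in \cite{MT}.}
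Let $\bar\eta=\sup_\gamma(\eta_\gamma+|\nabla_\gamma\eta_\gamma|)$.
\begin{itemize}
\item[(T1)] $g\in\LL_2$.
\item[(T2)] $\int_0^\tau\bar\eta^2dt<\infty$, and
$\E(\int_0^\tau\bar\eta\,dN)^q<\infty$ for some $q>m+p$.
\item[(T3)] Either $\Theta$ is convex, or (H2), (H4), (H6) and (T2) hold with
the parameter ranging over a neighborhood of $\Theta$.
\end{itemize}
The bias bounds in \cite{MT} carry the factor $\int\|f_{X,Z}(x,\cdot)\|_2dx$,
where $f_{X,Z}$ is the joint density of $(X,Z)$. This factor is at least
$\|g\|_2$, so they need (T1). Integrals of $\eta_\gamma$ and its derivatives
against $dt$ and $dN$, and their moments, are used there without comment, and
(T2) is our way of making this precise. It holds whenever $\eta_\gamma(t)$ and
its gradient are bounded. Finally, (T3) turns bounds on derivatives into
Lipschitz bounds, a step which is also taken in \cite{MT}.

\section{Construction and study of the estimator}

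\subsection{Construction}
Let $K$ be a real kernel such that $|1-K^*(t)|\le\ind_{|t|\ge1}$ and $K^*$ is
supported in $[-M,M]$, where $M\geq1$. The case $M=1$ is the kernel
$K^*=\ind_{[-1,1]}$. For a cut-off $C_n>0$, let $K_{C_n}^*(u)=K^*(u/C_n)$. The
convolution of $F\in\LL_1$ with the deconvolution kernel is
\begin{equation}\label{tilde}
\widetilde F(x)=\frac1{2\pi}\int e^{-iux}F^*(u)
\frac{K_{C_n}^*(u)}{\overline{f_\varepsilon^*(u)}}\,du .
\end{equation}
The estimator $\hth$ of \cite{MT} is any measurable minimizer over $\Theta$ of
\[
S_{n,1}(\theta)=\frac1n\sum_{i=1}^n\sum_{l=1}^2
\xi_{l,\gamma,i}\,\widetilde F_{l,\beta}(U_i),
\]
where $\xi_{l,\gamma,i}$ is $\xi_{l,\gamma}$ computed from $(X_i,D_i)$.

\subsection{Asymptotic properties}
For $1\le j\le m+p$, let $\mathcal F_j$ consist of the four functions
$f_\beta W$, $f_\beta^2W$, $W\partial f_\beta/\partial\theta_j$ and
$Wf_\beta\,\partial f_\beta/\partial\theta_j$, taken at $\theta^0$. The rate in
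\cite{MT} is
\[
\varphi_n^2=\sum_{j=1}^{m+p}\bigg\{
\min_{s=1,2}\sum_{F\in\mathcal F_j}\big\|F^*(K_{C_n}^*-1)\big\|_s^2
+\frac1n\min_{s=1,2}\sum_{F\in\mathcal F_j}
\Big\|\frac{F^*K_{C_n}^*}{f_\varepsilon^*}\Big\|_s^2\bigg\}.
\]
Put
\[
\mathcal V(x)=\begin{cases}
x^{2\alpha-2a+\mu(\rho)}\exp(2\delta x^\rho-2dx^r)
&\text{if }(r,d)\ne(\rho,\delta),\\
x^{2\alpha-2a+1}&\text{if }(r,d)=(\rho,\delta).
\end{cases}
\]

\begin{theo}\label{main}
Assume {\rm(H1)--(H6)} and {\rm(T1)--(T3)}, and let $C_n\to\infty$. In the case
\begin{equation}\label{window}
(r,d)=(\rho,\delta)\quad\text{and}\quad\alpha<a\le\alpha+1,
\end{equation}
assume also that $C_n=O(n)$.

\textbf{1)} If $\mathcal V(MC_n)=o(n)$, then $\E|\hth-\theta^0|^2\to0$, so that
$\hth$ is consistent.

\textbf{2)} With no further condition on $C_n$,
$\E|\hth-\theta^0|^2=O(\varphi_n^2)$.

\textbf{3)} For a suitable choice of $C_n$, $\varphi_n^2$ is at most of the
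order given in Table~\ref{rates}.
\end{theo}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}\hline
\multicolumn{2}{|l|}{Smoothness}&Rate\\\hline\hline
\multicolumn{2}{|l|}{$(r,d)>(\rho,\delta)$}&$n^{-1}$\\\hline
&$a>\alpha+1/2$&$n^{-1}$\\
$r=\rho=0$&$a=\alpha+1/2$&$n^{-1}\log n$\\
&$a<\alpha+1/2$&$n^{-(2a-1)/(2\alpha)}$\\\hline
&$a>\alpha+1/2$&$n^{-1}$\\
$r=\rho>0$, $d=\delta$&$a=\alpha+1/2$&$n^{-1}\log\log n$\\
&$a<\alpha+1/2$&$n^{-1}(\log n)^{(2\alpha-2a+1)/r}$\\\hline
\multicolumn{2}{|l|}{$r=0<\rho$}&$(\log n)^{-(2a-1)/\rho}$\\\hline
$0<r<\rho$&$M=1$&$(\log n)^A\exp\{-2d(\log n/(2\delta))^{r/\rho}\}$\\\hline
$r=\rho>0$, $d<\delta$&$M=1$&$(\log n)^{A+2\alpha d/(\delta r)}n^{-d/\delta}$\\
\hline
\end{tabular}
\medskip
\caption{Rates for $\varphi_n^2$, with $A=(\mu(r)-2a)/\rho$.}\label{rates}
\end{table}

In \cite{MT} the only condition imposed on the sequence $C_n\to\infty$ is
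\begin{equation}\label{printed}
C_n^{2\alpha-2a+\mu(\rho)}\exp(2\delta C_n^\rho-2dC_n^r)=o(n).
\end{equation}
Theorem~\ref{main} does not need it for \textbf{2)}, and otherwise departs from
\cite{MT} in three places.
\begin{itemize}
\item[(i)] The condition in \textbf{1)} is equivalent to \eqref{printed}, except
when $\rho>0$ and either $(r,d)=(\rho,\delta)$, or $(r,d)<(\rho,\delta)$ and
$M>1$. In each of these two cases, \eqref{printed} does not ensure consistency
(Example~\ref{ex1}).
\item[(ii)] In case \eqref{window} we ask that $C_n=O(n)$. Without this,
\textbf{1)} and \textbf{2)} can both fail (Example~\ref{ex2}). We do not claim
that it is needed when $m$ is small. The cut-offs that give the table satisfy
it.
\item[(iii)] The table in \cite{MT} has $n^{-1}$ in the two lines with
$a=\alpha+1/2$, and does not require $M=1$ in the last two lines. Neither is
correct for $\varphi_n^2$ (Example~\ref{ex3}).
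\end{itemize}

The theorem rests on the following bound. For $s=1,2$ let
\[
b_s=\|w(K_{C_n}^*-1)\|_s,\qquad v_s=\|wK_{C_n}^*/f_\varepsilon^*\|_s,
\]
and let $b=\min(b_1,b_2)$ and $v=\min(v_1,v_2)$.

\begin{prop}\label{prop}
Under {\rm(H1)--(H6)} and {\rm(T1)--(T3)}, for all $n\ge1$ and all $C_n>0$,
\[
\E|\hth-\theta^0|^2\lesssim\sigma^2,\qquad\text{where}\quad
\sigma^2=b^2+\frac{v^2}{n}+\frac{v_1^2}{n^2}.
\]
\end{prop}

\section{Examples}

In the first two examples $\tau=p=1$, $\eta_\gamma(t)=1+\gamma t$, $\theta^0=0$,
$f_{\beta^0}\equiv1$ and $\Theta=[-\kappa,\kappa]^{m+1}$. The covariate is
standard Gaussian, and $C$ is uniform on $[1,2]$ and independent of the other
variables. Thus $(X,D)$ is independent of $U$. In both examples the partial
derivatives of $\eta_\gamma(t)f_\beta(z)$ at $\theta^0$ are linearly independent
functions of $(t,z)$. So the Hessian of $S$ is positive definite at $\theta^0$,
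and hence on $\Theta$ for small $\kappa$, which gives identifiability. The
assumptions of \cite{MT} hold, as do (T1)--(T3) and \eqref{printed}.

\begin{exem}[Condition \eqref{printed} does not give consistency]\label{ex1}
Take $m=1$, $f_\beta\equiv e^\beta$ and $W^*(u)=e^{-u^2/4}$, with either of the
following choices:
\begin{itemize}
\item[(a)] $f_\varepsilon^*(u)=e^{-u^2/4}/(1+u^2)$, $K^*=\ind_{[-1,1]}$,
$C_n=n^{1/3}$;
\item[(b)] $f_\varepsilon^*(u)=e^{-u^2/2}$, $K^*=\ind_{[-2,2]}$,
$C_n=\sqrt{\log n}$.
\end{itemize}
The left side of \eqref{printed} is $n^{2/3}$ in (a) and $\sqrt n/\log n$ in
(b). The function $\psi=\widetilde W$ has a nonnegative Fourier transform
supported in $[-2C_n,2C_n]$. Hence $|\psi|\le\psi(0)$, and $\psi(x)\ge\psi(0)/2$
for $|x|\le1/(2C_n)$. It follows that
$s_n^2:=\E\psi(U)^2\gtrsim\psi(0)^2/C_n$. Now $\psi(0)\asymp n$ in (a) and
$\psi(0)\asymp n/C_n$ in (b). In both cases
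\[
n=o(s_n^2),\qquad\|\psi\|_\infty^2=o(ns_n^2),\qquad\E\psi(U)=O(1).
\]
We have $S_{n,1}=n^{-1}\sum_i\psi(U_i)L_i$, where
$L(\theta)=e^\beta\xi_{1,\gamma}+e^{2\beta}\xi_{2,\gamma}$. Here $L$ is
independent of $U$ and is a bounded random element of a finite-dimensional space
of smooth functions of $\theta$. By Lindeberg's theorem, $\sqrt nS_{n,1}/s_n$
converges in law to a centered Gaussian element $\mathcal G$ of this space, with
covariance $\E[L(\theta)L(\theta')]$. If $\hth$ were consistent, $\mathcal G$
would almost surely be minimal at $\theta^0$. By symmetry it would also be
maximal there, hence constant in $\theta$. This is impossible, since $L$ is not
constant in $\theta$.
\end{exem}

\begin{exem}[A very large cut-off in case \eqref{window}]\label{ex2}
Take $f_\varepsilon^*(u)=1/(1+u^2)$, $K^*=\ind_{[-1,1]}$ and
$W^*(u)=(1+u^2)^{-11/8}$. As a mixture of Gaussian densities, $W$ is positive
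and smooth away from $0$. We use the following objects, with $m=33$.
\begin{itemize}
\item Nonzero smooth functions $\phi_1,\dots,\phi_m$ with disjoint compact
supports in $(3,\infty)$.
\item A function $J\ge0$ supported in $[0,1]$, smooth away from $0$, and equal
to $z^{7/4}$ for small $z>0$.
\item The points $x_k=k2^{-j}$, for $2^j\le k<2^{j+1}$ and $j\ge0$. Each
$x\in(1,2)$ satisfies $0<x-x_k\le2/k$ for infinitely many $k$.
\item Disjoint balls in $(\kappa/2,\kappa)^m$ with centers $\beta^k$ and radii
$\ell_k=ck^{-2/m}$. For small $c$ they can be placed one after another, because
$\sum k^{-2}<\infty$.
\item The functions
$\chi_k(\beta)=\epsilon\ell_k^4\chi((\beta-\beta^k)/\ell_k)$, where $\chi\ge0$
is smooth, supported in the unit ball, and $\chi(0)=1$.
\end{itemize}
Define
\[
f_\beta(z)=e^{\beta_1+\dots+\beta_m}+\sum_{j=1}^m\beta_j\phi_j(z)
+\sum_{k\ge1}\chi_k(\beta)J(z-x_k).
\]
The $\chi_k$ have disjoint supports and $C^3$ norms $O(\epsilon\ell_k)$, so
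$f_\beta$ is $C^3$ in $\beta$. If $\kappa$ and then $\epsilon$ are small, the
Hessian of $S$ is positive definite on $\Theta$. Each $\beta$-derivative of
$F_{l,\beta}$ of order at most three is a sum of three terms: a multiple of $W$
with coefficient $\asymp1$, a smooth function with compact support, and a term
involving $J$. The Fourier transform of the last is $O(\epsilon|u|^{-11/4})$,
uniformly in $\beta$ (split at distance $1/|u|$ from $x_k$ and integrate by
parts three times). So the two-sided bounds of \cite{MT} hold with $a=11/4$,
$\alpha=2$ and $r=\rho=0$. Every sequence $C_n\ge n$ satisfies \eqref{printed}
and gives $\varphi_n^2=O(1/n)$.

Fix $n$ and let the cut-off tend to infinity. Then
$\widetilde F_{l,\beta}\to F_{l,\beta}-F_{l,\beta}''$ in $\LL_2$, so each
$S_{n,1}(\theta)$ converges in probability to the criterion
$S_n^\infty(\theta)$ formed with these limits. Let $\Theta_0$ be a compact
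neighborhood of $\theta^0$ on which all $\chi_k$ vanish. There the $F_{l,\beta}$
stay in a bounded subset of a finite-dimensional space, so the convergence is
uniform on $\Theta_0$ and $S_n^\infty$ is almost surely bounded on it.

With probability tending to one, some $i$ has $1<U_i<2$ and $X_i>1$. Its
contribution to $nS_n^\infty(\beta^k,0)$ is
$(F_{2,\beta^k}-F_{2,\beta^k}'')(U_i)$. Along the indices with
$0<U_i-x_k\le2/k$ this tends to $-\infty$, because
\[
\chi_k(\beta^k)J''(U_i-x_k)\gtrsim k^{1/4-8/m}\longrightarrow\infty .
\]
The other contributions stay bounded, since the $U_j$ are almost surely distinct
and nonzero. Thus $\inf_kS_n^\infty(\beta^k,0)=-\infty$. For each large $n$ we
can therefore choose first $k_n$ and then $C_n\ge n$ so that, with probability
at least $1/2$,
\[
\min_{k\le k_n}S_{n,1}(\beta^k,0)<\min_{\Theta_0}S_{n,1}.
\]
For this sequence $\hth$ is not consistent, although $\varphi_n^2=O(1/n)$.
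\end{exem}

\begin{exem}[The table]\label{ex3}
We use $\varphi_n^2\asymp b^2+v^2/n$, proved in \eqref{equiv} below. If
$(r,d)=(\rho,\delta)$ and $a=\alpha+1/2$, then $v^2\gtrsim\log C_n$. Hence
$n\varphi_n^2\to\infty$ for every sequence $C_n\to\infty$.

Next let $K^*$ equal $1$ for $|t|\le1$, $1/2$ for $1<|t|\le2$, and $0$
elsewhere. Put $y_n=(\log n/(2\delta))^{1/\rho}$. By Lemma~\ref{integrals},
either of the last two rates of the table would require $C_n\ge(1+o(1))y_n$ for
the term $b^2$, and $2C_n\le(1+o(1))y_n$ for the term $v^2/n$. These conditions
are incompatible.
\end{exem}

\section{Proofs}

\subsection{Proof of Proposition \ref{prop}}

Let $\Xi=\int_0^\tau\bar\eta\,dN+\int_0^\tau\bar\eta^2dt$. By (T2),
$\E\Xi^q<\infty$, where $q>m+p\ge2$. By (H1),
$\E[\Xi\mid Z]\lesssim1+f_{\beta^0}(Z)$. For a function $\xi$ of $(X,D)$ with
$|\xi|\le\Xi$, put $h_\xi(z)=\E[\xi\mid Z=z]\,g(z)$. Then (H4) and (T1) give
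\begin{equation}\label{h}
|h_\xi|\le h_\Xi\in\LL_1\cap\LL_2 .
\end{equation}
By (H4), $F_{l,\beta}^*$ may be differentiated under the integral sign, and it
is uniformly bounded together with its gradient. With (H6) and the definition of
$\Xi$, this gives
\begin{equation}\label{env}
|F_{l,\beta}^*|+|\nabla_\beta F_{l,\beta}^*|\lesssim w,\qquad
|\xi_{l,\gamma}|+|\nabla_\gamma\xi_{l,\gamma}|\lesssim\Xi .
\end{equation}
By (T3) and the mean value theorem,
\begin{equation}\label{lip}
|F_{l,\beta}^*-F_{l,\beta'}^*|\lesssim|\beta-\beta'|\,w,\qquad
|\xi_{l,\gamma}-\xi_{l,\gamma'}|\lesssim|\gamma-\gamma'|\,\Xi .
\end{equation}
(If $\Theta$ is not convex, apply the mean value theorem to close pairs and
\eqref{env} to the others.) In particular $S_{n,1}$ is almost surely continuous.

\medskip\noindent\textbf{Step 1: a moment inequality.}
Consider the bilinear form
\[
\Delta(F,\xi)=\frac1n\sum_{i=1}^n\xi_i\widetilde F(U_i)-\E[\xi F(Z)].
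\]
We claim that, for $F\in\LL_1$,
\begin{equation}\label{key}
|F^*|\le w\ \text{ and }\ |\xi|\le\Xi\quad\Longrightarrow\quad
\|\Delta(F,\xi)\|_{(q)}\lesssim\sigma .
\end{equation}
Put $\zeta=\xi\widetilde F(U)$. Averaging \eqref{tilde} over $\varepsilon$
cancels the denominator, so Parseval's formula gives
\[
\E\zeta-\E[\xi F(Z)]=\frac1{2\pi}\int F^*\,(K_{C_n}^*-1)\,\overline{h_\xi^*}\,du .
\]
By \eqref{h}, $h_\xi^*$ is bounded in both $\LL_\infty$ and $\LL_2$. The bias is
therefore $\lesssim\min(b_1,b_2)=b$.

Next, $\|\widetilde F\|_\infty\le v_1$ and $\|\widetilde F\|_2\le v_2$, whence
\[
\E[\widetilde F(U)^2\mid Z,T,C]\le
\min(v_1^2,\|f_\varepsilon\|_\infty v_2^2)\lesssim v^2 .
\]
Thus $\E\zeta^2\lesssim v^2$ and $\E|\zeta|^q\lesssim v^2v_1^{q-2}$. By
Rosenthal's inequality (Lemma~\ref{rosenthal}),
\[
\E\Big|\frac1n\sum_{i=1}^n(\zeta_i-\E\zeta)\Big|^q\lesssim
\Big(\frac{v^2}n\Big)^{q/2}+\frac{v^2}n\Big(\frac{v_1}n\Big)^{q-2}
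\le2\sigma^q .
\]
This proves \eqref{key}.

Let $G=S_{n,1}-S$. Since
\[
G(\theta)-G(\theta')=\sum_{l=1}^2\big\{
\Delta(F_{l,\beta}-F_{l,\beta'},\xi_{l,\gamma})
+\Delta(F_{l,\beta'},\xi_{l,\gamma}-\xi_{l,\gamma'})\big\},
\]
the bounds \eqref{env}, \eqref{lip} and \eqref{key} yield
\begin{equation}\label{incr}
\|G(\theta)-G(\theta')\|_{(q)}\lesssim\sigma|\theta-\theta'|
\qquad(\theta,\theta'\in\Theta).
\end{equation}

\medskip\noindent\textbf{Step 2: quadratic growth.}
We have $S(\theta)=\sum_l\int F_{l,\beta}\,h_{\xi_{l,\gamma}}\,dz$. By
\eqref{h}, \eqref{env} and dominated convergence, both factors are $C^1$
functions of the parameter with values in $\LL_2$ (for the first, pass to
Fourier transforms). So $S$ is $C^1$ and may be differentiated under the
expectation. Write $R_\theta=\eta_\gamma(t)f_\beta(Z)$. Replacing $dN$ by its
compensator $R_{\theta^0}Ydt$, we get
\begin{align*}
S(\theta)-S(\theta^0)&=\E\int_0^\tau(R_\theta-R_{\theta^0})^2\,Y\,W(Z)\,dt,\\
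\nabla S(\theta)&=2\,\E\int_0^\tau(R_\theta-R_{\theta^0})\nabla R_\theta\,
Y\,W(Z)\,dt .
\end{align*}
If the first integral vanishes then so does the second, and $\theta=\theta^0$ by
(H3). Hence the ratio $(S(\theta)-S(\theta^0))/|\theta-\theta^0|^2$ is
continuous and positive on $\Theta\setminus\{\theta^0\}$. It is bounded away
from zero near $\theta^0$, where the Hessian is positive definite. By
compactness it is at least some $c>0$ throughout. As
$S_{n,1}(\hth)\le S_{n,1}(\theta^0)$, we obtain
\begin{equation}\label{basic}
c\,|\hth-\theta^0|^2\le S(\hth)-S(\theta^0)\le G(\theta^0)-G(\hth).
\end{equation}

\medskip\noindent\textbf{Step 3: chaining and shells.}
For $y>0$, let $\Omega(y)$ be the supremum of $|G(\theta)-G(\theta^0)|$ over
$B_y=\{\theta\in\Theta:|\theta-\theta^0|\le y\}$. Choose $2^{-j}y$-nets
$\mathcal N_j\subset B_y$ with $\lesssim2^{j(m+p)}$ points, starting from
$\mathcal N_0=\{\theta^0\}$. Link each point of $\mathcal N_j$ to a nearest
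point of $\mathcal N_{j-1}$, and let $I_j$ be the largest absolute increment of
$G$ along these links. Since $G$ is continuous and the union of the nets is
dense in $B_y$, we have $\Omega(y)\le\sum_{j\ge1}I_j$. Bound $I_j^q$ by the sum
over all links. Then \eqref{incr} and $q>m+p$ give
\[
\|\Omega(y)\|_{(q)}\lesssim\sum_{j\ge1}2^{j(m+p)/q}\,\sigma\,2^{-j}y
\lesssim\sigma y .
\]
By \eqref{basic} and Markov's inequality,
\[
\PP\big(y/2<|\hth-\theta^0|\le y\big)\le\PP\big(\Omega(y)\ge cy^2/4\big)
\lesssim(\sigma/y)^q .
\]
Summing over $y=2^j\sigma$, $j\ge1$, and using $q>2$, we conclude that
\[
\E|\hth-\theta^0|^2\lesssim\sigma^2+\sum_{j\ge1}4^j\sigma^2\,2^{-jq}
\lesssim\sigma^2 .\eqno\Box
\]

\subsection{Proof of Theorem \ref{main}}

We may assume that $C_n\ge u_0+1$. By (H5), on the whole real line,
\[
Q(u):=w(u)/|f_\varepsilon^*(u)|\asymp
(1+|u|)^{\alpha-a}\exp(\delta|u|^\rho-d|u|^r).
\]

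\noindent\textbf{Proof of 2).}
Every $F\in\mathcal F_j$ satisfies $|F^*|\lesssim w$, and
$F=f_{\beta^0}W$ satisfies $|F^*|\gtrsim w$ for $|u|\ge u_0$. The range
$|u|<u_0$ contributes nothing to $b_s$. Its contribution to $v_s$ is at most a
constant times that of $u_0\le|u|\le u_0+1$. Therefore
\begin{equation}\label{equiv}
\varphi_n^2\asymp b^2+v^2/n .
\end{equation}
If $v^2>n$, the claim holds because $\Theta$ is bounded. If $v^2\le n$, it is
enough, by Proposition~\ref{prop}, to show that $v_1^2\lesssim nv^2$.

When $Q$ is integrable, $v_1\lesssim1\lesssim v$ and this is clear. When $Q$ is
bounded away from zero, $C_n\lesssim v^2\le n$. The only remaining case is
\eqref{window}, where $C_n\lesssim n$ by assumption. In these last two cases the
Cauchy--Schwarz inequality gives $v_1^2\le2MC_nv_2^2\lesssim nv_2^2$, and hence
$v_1^2\lesssim n\min(v_1,v_2)^2$.

\medskip\noindent\textbf{Proof of 1).}
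We have $|K^*(t)-1|\le\ind_{|t|\ge1}$ and $|K^*(t)|\le2\cdot\ind_{|t|\le M}$.
Put $\mathcal B(x)=x^{\mu(r)-2a}\exp(-2dx^r)$. Then
\begin{equation}\label{orders}
b^2\lesssim\mathcal B(C_n),\qquad
v^2\lesssim\begin{cases}
\log C_n&\text{if }(r,d)=(\rho,\delta),\ a=\alpha+1/2,\\
1+\mathcal V(MC_n)&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, for $b$ when $r>0$, and for $v$ when $(r,d)<(\rho,\delta)$, apply
Lemma~\ref{integrals} with each of the two norms; keeping the smaller bound
produces the exponent $\mu$. For $b$ when $r=0$, and for $v$ when
$(r,d)=(\rho,\delta)$, take $s=2$ and integrate a power. When
$(r,d)>(\rho,\delta)$, $v$ is bounded.

Now $\mathcal B(C_n)\to0$. Moreover $v^2=o(n)$, since the logarithmic case in
\eqref{orders} falls under \eqref{window}. So $\varphi_n\to0$, and \textbf{1)}
follows from \textbf{2)}.

\medskip\noindent\textbf{Proof of 3).}
We insert a choice of $C_n=O(n)$ in \eqref{equiv} and \eqref{orders}.

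If $r=\rho=0$, take $C_n=n^{1/(2\alpha)}$, which is at most $n$ since
$\alpha>1/2$. Then $\mathcal B(C_n)$ and $\mathcal V(MC_n)/n$ are both of order
$n^{-(2a-1)/(2\alpha)}$. This gives the three lines with $r=\rho=0$.

If $r>0$ and $(r,d)\ge(\rho,\delta)$, take $C_n=(\log n/d)^{1/r}$. Then
$\mathcal B(C_n)=O(1/n)$, and the bound on $v^2/n$ gives the first line and the
three lines with $r=\rho>0$, $d=\delta$.

If $(r,d)<(\rho,\delta)$, then
$\mathcal V(x)/\mathcal B(x)=x^\lambda\exp(2\delta x^\rho)$ with
$\lambda=2\alpha+\mu(\rho)-\mu(r)$. Take $C_n=x_n/M$, where $x_n\to\infty$
solves $x_n^\lambda\exp(2\delta x_n^\rho)=n$. Since $r=0$ or $M=1$, we have
$\mathcal B(C_n)\asymp\mathcal B(x_n)$, and so
\[
\varphi_n^2\lesssim\mathcal B(x_n)\asymp(\log n)^A\exp(-2dx_n^r),\qquad
x_n^\rho=\frac{\log n}{2\delta}+O(\log\log n).
\]
If $r<\rho$, then $x_n^r=(\log n/(2\delta))^{r/\rho}+o(1)$. If $r=\rho$, then
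$\lambda=2\alpha$ and $\exp(-2dx_n^r)=(x_n^{2\alpha}/n)^{d/\delta}$. This gives
the last three lines.\hfill$\Box$

\section{Appendix}

\begin{lem}[Rosenthal \cite{R}]\label{rosenthal}
For each $q\ge2$ there is a constant $c_q$ such that, for independent copies
$\zeta_1,\dots,\zeta_n$ of a real variable $\zeta$ with $\E|\zeta|^q<\infty$,
\[
\E\Big|\frac1n\sum_{i=1}^n(\zeta_i-\E\zeta)\Big|^q\le
c_q\bigg\{\Big(\frac{\E\zeta^2}{n}\Big)^{q/2}
+\frac{\E|\zeta|^q}{n^{q-1}}\bigg\}.
\]
\end{lem}

\begin{lem}\label{integrals}
Let $\nu\in\R$, and let $\phi$ be a $C^1$ function on $[1,\infty)$ with
$\phi'(x)\sim cx^{t-1}$, where $c,t>0$. As $x\to\infty$,
\[
\int_x^\infty u^\nu e^{-\phi(u)}du\sim\frac{x^{\nu+1-t}e^{-\phi(x)}}{c},\qquad
\int_1^xu^\nu e^{\phi(u)}du\sim\frac{x^{\nu+1-t}e^{\phi(x)}}{c}.
\]
\end{lem}

\begin{proof}
The derivative of $x^{\nu+1-t}e^{\pm\phi(x)}$ is equivalent to
$\pm cx^\nu e^{\pm\phi(x)}$. Apply l'H\^opital's rule.
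\end{proof}

\end{document}
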